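\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{coro}{\sc Corollary}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{obs}{\sc Remark}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{S}^1}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathrm{M}}

\begin{document}
\title[Markov theorem for nonmonotone changes of weight]{Markov theorem for nonmonotone changes of weight: all possible motions of the zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how the zeros of paraorthogonal polynomials on the unit circle, and of orthogonal polynomials on the real line, can move when an arbitrary measure is multiplied by a function with values in $[1,\Lambda]$. In every degree, the possible motions are characterized by a Helson--Szeg\H{o} condition whose constant is the modulus of a Teichm\"uller ring. We also characterize the multipliers under which no zero ever falls back by more than $d$ places. The case $d=0$ is Markov's theorem together with its converse.
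\end{abstract}
\maketitle

\section{Introduction}

The comparison of zeros of orthogonal polynomials belonging to different weights begins with A. A. Markov's note of 1886 \cite{M86}. In the form given by Szeg\H{o} \cite[Theorem 6.12.2]{S75}, his theorem says that multiplying a weight by an increasing function $g$ pushes every zero to the right, in every degree and whatever the weight. The counterpart for paraorthogonal polynomials on the unit circle (POPUC) with one zero held fixed is due to Lun \cite{L19} for absolutely continuous measures and to Castillo \cite{C22} in general. Castillo also treats pairs of conjugate zeros, and Gordillo-N\'u\~nez and Suzuki \cite{GS24} allow the discrete part of the measure to vary. These theorems give the direction of the motion but not its size, and they do not apply when $g$ oscillates. On the circle this is a serious restriction, since a nonconstant continuous function there is never monotone.

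For general $g$ the available results are asymptotic or require regularity of the measure. For smooth positive weights and large degree, Szeg\H{o}'s asymptotic formula \cite[Chapter XII]{S75} shows that the displacement of the zeros, in units of their spacing, is governed by the conjugate function of $(2\pi)^{-1}\log g$. The relative asymptotics of M\'at\'e, Nevai, and Totik \cite{MNT87} assume a density that is positive almost everywhere. The discrepancy estimates that go back to Erd\H{o}s and Tur\'an \cite{ET40} (see \cite{AB02}) assume lower bounds on the measure.

Our main result, Theorem \ref{main}, shows that a conjugate function governs the motion for every measure and in every degree, and that there is no other constraint:
\begin{quote}
{\em Two sets of $n$ points on the unit circle are the zeros of POPUC of two measures with $\mu\leq\nu\leq\Lambda\mu$ if and only if the difference of their counting functions is the integer nearest to
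$$
\frac{1}{2\pi}\,\widetilde{u}+{\rm const},
$$
where $\widetilde u$ is the conjugate of a function $u$ of oscillation less than $\tau(\Lambda)$.}
\end{quote}
Here $\tau(\Lambda)$ is the quotient of complete elliptic integrals in \eqref{tau}. It lies between $\log\Lambda$ and $\log (16\Lambda)$. The theorem also gives the critical value of $\Lambda$ for two given sets, as the fourth power of the norm of a Cauchy matrix. It therefore solves an inverse problem with one degree and two measures. The problem with one measure and two degrees is the subject of Wendroff's theorem \cite{W61} and of its recent extension \cite{CG26}. Among the consequences are bounds for the displacement of the zeros that hold for all measures and have the best possible rate.

Our second result, Theorem \ref{defect}, concerns a prescribed multiplier $g$. No zero falls back by more than $d$ places, for any measure and any degree, if and only if the graph of $g$ can be crossed from above at each of its points by the squared modulus of a rational function of degree at most $d$. For $d=0$ this is Markov's condition. Both theorems hold on the real line as well, and to our knowledge they are new there too.

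Conditions of the type displayed above were introduced by Helson and Szeg\H{o} \cite{HS60}. They were applied to counting functions in the description of Riesz bases of exponentials by Pavlov and Hru\v{s}\v{c}\"ev (see \cite{HNP81}), which has polynomial versions due to Chui and Zhong \cite{CZ99} and to Marzo and Seip \cite{MS09}. These works are the closest to Theorem \ref{main}. In our terms, they concern the case in which $\mu$ is Lebesgue measure and the constants are not tracked (see Remark \ref{MZ}). Unitary weighted Cauchy matrices, which correspond to the limit $\Lambda\to1$, are studied in \cite{BMS10}. Ring moduli enter estimates for Cauchy matrices through Zolotarev numbers, as in \cite{BT17}. Our proof rests on the observation that the quotient of the remainders of two Szeg\H{o} quadrature formulas omits two real segments.

Section \ref{pre} collects the tools, Section \ref{results} contains the theorems and their proofs, and Section \ref{examples} gives extremal configurations and applications.

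\section{Preliminaries}\label{pre}

Let $\D$ be the open unit disk and $\T$ its boundary, parametrized by $z=e^{i\theta}$. Let $\PP_m$ be the space of complex polynomials of degree at most $m$. Unless otherwise stated, measures are finite, nonnegative, and live on $\T$. A measure is {\em nontrivial} if its support is infinite. We write $\|p\|_\mu$ for the norm in $L^2(\mu)$. For real signed measures, $\rho\sim_n\rho'$ means that $\int z^j\dd\rho=\int z^j\dd\rho'$ for $|j|\leq n-1$. Equivalently, $\int|p|^2\dd\rho=\int|p|^2\dd\rho'$ for all $p\in\PP_{n-1}$.

Let $\mu$ be nontrivial, with monic orthogonal polynomials $Q_m$, and put $Q_m^*(z)=z^m\overline{Q_m(1/\overline z)}$. The POPUC of degree $n\geq1$ are
$$
zQ_{n-1}(z)-\overline b\,Q_{n-1}^*(z)\qquad(b\in\T).
$$
Each has $n$ simple zeros on $\T$, and each point of $\T$ is a zero of exactly one of them. We denote by $\ZZ_n(\mu)$ the family of their zero sets. For a finite set $X\subset\T$ put
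$$
P_X(z)=\prod_{x\in X}(z-x),\qquad S_X(z)=\prod_{x\in X}(1-\overline xz)(1-x/z),
$$
so that $S_X=|P_X|^2$ on $\T$. For a real signed measure $\rho$ put
$$
\CC[\rho](z)=\int\frac{\zeta+z}{\zeta-z}\dd\rho(\zeta)\qquad(z\in\D).
$$
We use three classical facts (see \cite{JNT89,S05}).

\begin{enumerate}
\item[(A)] {\em Szeg\H{o} quadrature.} A set $X\subset\T$ of $n$ points belongs to $\ZZ_n(\mu)$ if and only if $\mu\sim_n\sigma$ for a measure $\sigma$ with support $X$. (For the `if' part, note that $P_X$ is then orthogonal to $z,\dots,z^{n-1}$, so that $P_X=zQ_{n-1}+P_X(0)Q^*_{n-1}$.)
\item[(B)] {\em Bernstein--Szeg\H{o} weights.} If a real signed measure $\rho$ satisfies $\int|p|^2\dd\rho>0$ for all nonzero $p\in\PP_{n-1}$, then $\rho\sim_n\omega\dd\theta$, where $1/\omega$ is a positive trigonometric polynomial.
\item[(C)] {\em Herglotz representation.} If $H$ is analytic and $\Rea H\geq0$ in $\D$, then $H=\CC[\rho]+ic$ with $\rho\geq0$ and $c$ real. Consequently the kernel $(H(z)+\overline{H(z')})/(1-z\overline{z'})$ is positive semidefinite, and for each $\zeta\in\T$ the limit of $(1-r)H(r\zeta)$ as $r\uparrow1$ exists and belongs to $[0,\infty)$.
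\end{enumerate}

\begin{lemma}\label{forms}
Let $\Lambda>1$, and let $\rho,\rho'$ be measures such that
\begin{align}\label{strict}
\|p\|_\rho^2<\|p\|_{\rho'}^2<\Lambda\|p\|_\rho^2\qquad(p\in\PP_{n-1}\setminus\{0\}).
\end{align}
Then there are positive real analytic weights on $\T$ with $\omega_1<\omega_2<\Lambda\omega_1$, $\omega_1\dd\theta\sim_n\rho$, and $\omega_2\dd\theta\sim_n\rho'$.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\beta$ be the weights that (B) provides for $\rho'-\rho$ and $\Lambda\rho-\rho'$. Take
\begin{align}\label{combine}
\omega_1=\frac{\alpha+\beta}{\Lambda-1},\qquad\omega_2=\frac{\Lambda\alpha+\beta}{\Lambda-1}.
\end{align}
These have the required moments, and $\omega_2-\omega_1=\alpha$, $\Lambda\omega_1-\omega_2=\beta$.
\end{proof}

For $\Lambda>1$ consider the Teichm\"uller ring $\Omega=\mathbb C\setminus([0,1]\cup[\Lambda,\infty))$ and its modulus
\begin{align}\label{tau}
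\tau=\tau(\Lambda)=\pi\,\frac{\mathrm K\big(\sqrt{1-1/\Lambda}\,\big)}{\mathrm K\big(\sqrt{1/\Lambda}\,\big)},\qquad \mathrm K(k)=\int_0^{\pi/2}\frac{\mathrm d\phi}{\sqrt{1-k^2\sin^2\phi}}.
\end{align}
The function $\tau$ increases strictly from $0$ to $\infty$. Moreover, $\log\Lambda\leq\tau\leq\log(16\Lambda)$, and $\tau\sim\pi^2/\log(16/(\Lambda-1))$ as $\Lambda\to1$ (see \cite[Chapter 4]{A73}).

\begin{lemma}\label{cover}
There is an analytic function $\ell$ on the strip $\Sigma=\{0<\Rea s<\tau\}$ such that $e^{\ell}:\Sigma\to\Omega$ is a covering map, $\ell(s+2\pi i)=\ell(s)+2\pi i$, and
\begin{align}\label{sign}
\operatorname{sgn}(\Ima\ell(s)-k\pi)=\operatorname{sgn}(\Ima s-k\pi)\qquad(s\in\Sigma,\ k\in\mathbb Z).
\end{align}
\end{lemma}
\begin{proof}
The integrals of $|w(w-1)(\Lambda-w)|^{-1/2}$ over $(1,\Lambda)$ and over $(0,1)$ are in the ratio $\tau:\pi$. Hence a Schwarz--Christoffel map takes the upper half-plane onto the rectangle $(0,\tau)\times(0,\pi)$ and sends $1,\Lambda,\infty,0$ to $0,\tau,\tau+i\pi,i\pi$. Repeated reflection in the horizontal sides extends its inverse to a covering $\Sigma\to\Omega$ of period $2\pi i$. Let $\ell$ be the logarithm of this covering that is real on $(0,\tau)$. Then $\Ima\ell$ lies in $(0,\pi)$ inside the rectangle and equals $\pi$ on its upper side. The remaining assertions follow by reflection.
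\end{proof}

Finally, let $X,Y\subset\T$ have $n$ points each. Their {\em displacement function} $\xi$ is the integer-valued $2\pi$-periodic function such that
$$
\xi(t)-\xi(s)=\#(Y\cap I)-\#(X\cap I),\qquad I=\{e^{i\theta}:s<\theta\leq t\},
$$
for $s<t\leq s+2\pi$. It is determined up to an additive integer. The function $S_X/S_Y$ is a constant multiple of $\prod_X(1-\overline xz)^2/\prod_Y(1-\overline yz)^2$, so it has an analytic logarithm $L$ in $\D$ with bounded imaginary part. It is positive on $\T\setminus(X\cup Y)$, and $\arg(1-\overline xe^{i\theta})$ jumps by $-\pi$ at $x$. Hence we may choose the branch so that
\begin{align}\label{L}
e^L=\frac{S_X}{S_Y}\ \text{ in }\D,\qquad\Ima L=2\pi\xi\ \text{ on }\T\setminus(X\cup Y).
\end{align}
Put $X_0=X\setminus Y$ and $Y_0=Y\setminus X$, and define
\begin{align}\label{M}
\M=\left(\frac{\sqrt{v_xv_y}}{y-x}\right)_{y\in Y_0,\ x\in X_0},\qquad
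v_x=\left|\frac{P_{Y_0}(x)}{P_{X_0}'(x)}\right|,\qquad v_y=\left|\frac{P_{X_0}(y)}{P_{Y_0}'(y)}\right|.
\end{align}
We write $\|\M\|$ for the spectral norm, with the convention $\|\M\|=1$ if $X=Y$.

\section{Main results}\label{results}

We begin with a form of the classical remainder formula for Szeg\H{o} quadrature.

\begin{proposition}\label{remainder}
Let $X\subset\T$ have $n$ points, let $\sigma$ be a measure carried by $X$, and let $\rho\sim_n\sigma$ be a nontrivial measure. Then
\begin{align}\label{rem}
S_X\,\CC[\rho-\sigma]=\CC[S_X\rho]+ic
\end{align}
for a real constant $c$. In particular, $S_X\,\CC[\rho-\sigma]$ is analytic in $\D$ and has positive real part there.
\end{proposition}
\begin{proof}
Write $S_X(z)=\gamma z^n+\dots+\overline\gamma z^{-n}$ and fix $z\in\D\setminus\{0\}$. Then
$$
\frac{\zeta+z}{\zeta-z}\big(S_X(z)-S_X(\zeta)\big)=\overline\gamma\zeta^{-n}-\gamma\zeta^n+\sum_{|j|\leq n-1}c_j(z)\zeta^j .
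$$
Integrate against $\rho-\sigma$. The sum contributes nothing, and the first two terms give a purely imaginary number independent of $z$. Since $S_X\sigma=0$, we obtain \eqref{rem}. The last assertion holds because $S_X\rho$ is a nonzero nonnegative measure.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{ring}
Suppose that $\mu$, $\nu$, $\nu-\mu$, and $\Lambda\mu-\nu$ are nontrivial measures. Let $X\in\ZZ_n(\mu)$ and $Y\in\ZZ_n(\nu)$, and let $\sigma$ and $\sigma'$ be the corresponding measures in {\rm(A)}. Then
$$
W=\frac{\CC[\nu-\sigma']}{\CC[\mu-\sigma]}
$$
is analytic in $\D$ and takes its values in $\Omega$.
\end{proposition}
\begin{proof}
By Proposition \ref{remainder}, $A=S_X\,\CC[\mu-\sigma]$ has no zeros in $\D$. Let $0\leq\lambda\leq1$. The measure $\rho=(\nu-\lambda\mu)+\lambda\sigma$ is nonnegative and nontrivial, and $\rho\sim_n\sigma'$. By the same proposition,
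$$
W-\lambda=\frac{S_Y\,\CC[\rho-\sigma']}{A}\,\frac{S_X}{S_Y}
$$
is analytic and has no zeros in $\D$. Now let $\lambda\geq\Lambda$. The measure $\rho=(\lambda\mu-\nu)+\sigma'$ is nonnegative and nontrivial, and $\rho\sim_n\lambda\sigma$. Hence
$$
\lambda-W=\frac{S_X\,\CC[\rho-\lambda\sigma]}{A}
$$
has no zeros in $\D$ either.
\end{proof}

For real $u\in L^\infty(\T)$, let $\widetilde u$ be the conjugate function and let $\osc u=\operatorname{ess\,sup}u-\operatorname{ess\,inf}u$.

\begin{theorem}\label{main}
Let $X,Y\subset\T$ have $n$ points each, let $\xi$ be their displacement function, and let $\Lambda>1$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There are nontrivial measures with $\mu\leq\nu\leq\Lambda\mu$ such that $X\in\ZZ_n(\mu)$ and $Y\in\ZZ_n(\nu)$.
\item[(ii)] There are a real $u\in L^\infty(\T)$ with $\osc u<\tau(\Lambda)$ and a real constant $c$ such that
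$$
\Big|\,\xi-\frac{1}{2\pi}\,\widetilde u-c\,\Big|\leq\frac12\quad\text{almost everywhere}.
$$
\item[(iii)] $\|\M\|^4<\Lambda$.
\end{enumerate}
When they hold, the measures in {\rm(i)} can be chosen to have positive real analytic densities with $\omega_1<\omega_2<\Lambda\omega_1$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). We first make the inequalities strict. The sum of $\nu-\mu$ and $\Lambda\mu-\nu$ is $(\Lambda-1)\mu$, so at least one of them is nontrivial. Hence the range of $\|p\|_\nu^2/\|p\|_\mu^2$ on $\PP_{n-1}\setminus\{0\}$, which is a compact subset of $[1,\Lambda]$, misses one of the endpoints. After multiplying $\nu$ by a positive constant, the pair $\mu,\nu$ therefore satisfies \eqref{strict} with some $\Lambda'<\Lambda$ in place of $\Lambda$. By Lemma \ref{forms} and (A), we may replace $\mu$ and $\nu$ by measures with positive real analytic densities $\omega_1<\omega_2<\Lambda'\omega_1$, while keeping $X\in\ZZ_n(\mu)$ and $Y\in\ZZ_n(\nu)$.

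Apply Proposition \ref{ring} and Lemma \ref{cover} with $\Lambda'$. By \eqref{rem}, the functions
$$
A=S_X\,\CC[\mu-\sigma],\qquad B=S_Y\,\CC[\nu-\sigma']
$$
are continuous on $\overline\D$ and have positive real part on $\overline\D\setminus(X\cup Y)$. Also $W=e^LB/A$. Since $\D$ is simply connected, $W$ lifts through the covering $e^\ell$. Adding a multiple of $2\pi i$ to the lift, we obtain an analytic function $\psi$ with
$$
0<\Rea\psi<\tau(\Lambda'),\qquad\ell(\psi)=L+\log B-\log A,
$$
where the logarithms are principal. Let $e^{i\theta}\notin X\cup Y$. By \eqref{L}, $\Ima\ell(\psi(z))$ tends as $z\to e^{i\theta}$ to a number strictly between $(2\xi(\theta)-1)\pi$ and $(2\xi(\theta)+1)\pi$. By \eqref{sign}, $\Ima\psi(z)$ lies between the same bounds for $z$ near $e^{i\theta}$. Thus (ii) holds with $u$ the boundary function of $\Rea\psi$, because $\tau(\Lambda')<\tau(\Lambda)$.

\smallskip
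(ii)$\Rightarrow$(iii). Neither $\xi$ nor $\M$ is affected by common points, and there is nothing to prove if $X=Y$. So we may assume that $X$ and $Y$ are disjoint. Add a constant to $u$ so that its essential range is a compact subset of $(0,\tau)$. Let $\psi\in H^2$ have boundary values $u+i(\widetilde u+2\pi c)$. By (ii), $\psi$ is bounded. Put
$$
G=\ell(\psi+i\pi),\qquad\Phi=e^G.
$$
Then $G$ is bounded and $\Phi$ takes its values in a compact subset of $\Omega$. Almost everywhere on $\T$ we have $2\pi\xi\leq\Ima(\psi+i\pi)\leq2\pi\xi+2\pi$, and by \eqref{sign} the same bounds hold for $\Ima G$. By \eqref{L}, the bounded harmonic function $\Ima(L-G)+\pi$ therefore has modulus at most $\pi$ in $\D$. It follows that
$$
H=\exp\frac{L-G+i\pi}{2}
$$
and $1/H$ have nonnegative real part. Moreover,
$$
\Phi=-\frac{S_X}{S_YH^2}.
$$

By (C), the limits
$$
m_x=\lim_{r\uparrow1}\frac{1-r}{H(rx)}\quad(x\in X),\qquad m_y=\lim_{r\uparrow1}\,(1-r)H(ry)\quad(y\in Y)
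$$
exist in $[0,\infty)$. From the definitions of $S_X$ and $S_Y$,
$$
-\frac{S_X(rx)}{S_Y(rx)}\sim\frac{(1-r)^2}{v_x^2},\qquad-\frac{S_Y(ry)}{S_X(ry)}\sim\frac{(1-r)^2}{v_y^2}.
$$
Hence $\Phi(rx)\to(m_x/v_x)^2$ and $1/\Phi(ry)\to(m_y/v_y)^2$. The values of $\Phi$ stay in a compact subset of $\Omega$, and $\Omega\cap[0,\infty)=(1,\Lambda)$. Therefore $m_x,m_y>0$ and
\begin{align}\label{masses}
1<\frac{m_x}{v_x}<\sqrt\Lambda,\qquad1<\frac{v_y}{m_y}<\sqrt\Lambda.
\end{align}

Now form the positive semidefinite matrix of the kernel in (C) at the $2n$ points $rx$, $ry$. Divide the row indexed by $y$ by $H(ry)$ and the corresponding column by $\overline{H(ry)}$. Letting $r\uparrow1$ gives
$$
\begin{pmatrix}\diag(1/m_x)&\mathrm C^*\\ \mathrm C&\diag(1/m_y)\end{pmatrix}\geq0,\qquad\mathrm C_{yx}=\frac{1}{1-y\overline x}=\frac{-x}{y-x}.
$$
Thus the matrix $\big(\sqrt{m_xm_y}/(y-x)\big)$ has norm at most $1$. By \eqref{masses},
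$$
\|\M\|^2\leq\max_x\frac{v_x}{m_x}\,\max_y\frac{v_y}{m_y}<\sqrt\Lambda .
$$

\smallskip
(iii)$\Rightarrow$(i). Let $Z=X\cap Y$, $k=\#X_0$, and
$$
\sigma=\sum_{x\in X_0}\frac{\delta_x}{|P_{X_0}'(x)P_{Y_0}(x)|},\qquad\sigma'=\sum_{y\in Y_0}\frac{\delta_y}{|P_{X_0}(y)P_{Y_0}'(y)|}.
$$
For $q\in\PP_{k-1}$, Lagrange's formula reads
$$
q(y)=\sum_{x\in X_0}\frac{P_{X_0}(y)}{(y-x)P_{X_0}'(x)}\,q(x).
$$
So the matrix that takes $\big(\sigma(\{x\})^{1/2}q(x)\big)_x$ to $\big(\sigma'(\{y\})^{1/2}q(y)\big)_y$ is $\M$, multiplied on both sides by diagonal unitary matrices. Hence $\|q\|_{\sigma'}\leq\|\M\|\,\|q\|_\sigma$. Interchanging $X$ and $Y$ gives $\|q\|_\sigma\leq\|\M\|\,\|q\|_{\sigma'}$. By (iii),
\begin{align}\label{reduced}
\|q\|_\sigma^2<\sqrt\Lambda\,\|q\|_{\sigma'}^2<\Lambda\|q\|_\sigma^2\qquad(q\in\PP_{k-1}\setminus\{0\}).
\end{align}
(If $k=0$, then $\sigma=\sigma'=0$ and this statement is empty.) For $N>0$ put
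$$
\rho=\frac{\sigma}{|P_Z|^{2}}+N\sum_{\zeta\in Z}\delta_\zeta,\qquad\rho'=\sqrt\Lambda\,\Big(\frac{\sigma'}{|P_Z|^{2}}+N\sum_{\zeta\in Z}\delta_\zeta\Big).
$$
Each of the Hermitian forms $\|p\|^2_{\rho'}-\|p\|^2_\rho$ and $\Lambda\|p\|^2_\rho-\|p\|^2_{\rho'}$ on $\PP_{n-1}$ is a form independent of $N$ plus a fixed positive multiple of $N\sum_Z|p(\zeta)|^2$. The second summand vanishes exactly on the polynomials $p=P_Zq$, and there the first is positive definite by \eqref{reduced}. By compactness of the unit sphere, \eqref{strict} holds for large $N$. The supports of $\rho$ and $\rho'$ are $X$ and $Y$. Lemma \ref{forms} and (A) now give (i) and the last assertion of the theorem.
\end{proof}

\begin{obs}\label{MZ}
By Lemma \ref{forms}, conditions {\rm(ii)} and {\rm(iii)} hold whenever $X\in\ZZ_n(\mu)$ and $Y$ carries a measure $\rho'$ with $\|p\|^2_\mu<\|p\|^2_{\rho'}<\Lambda\|p\|^2_\mu$ on $\PP_{n-1}\setminus\{0\}$. They are therefore necessary conditions on the nodes of an $n$-point Marcinkiewicz--Zygmund inequality for an arbitrary measure. The case of Lebesgue measure, in which $X$ is a regular polygon, is the setting of \cite{CZ99,MS09}. Note that in the converse implication {\rm(ii)}$\Rightarrow${\rm(i)} the measure $\mu$ is constructed and not prescribed.
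\end{obs}

Condition (ii) shows that $\xi$ is bounded in BMO by a constant depending only on $\Lambda$. The following quantitative form has the best possible coefficients $2\pi^2/\tau$ and $\tau/\pi^2$ for each $\Lambda>1$, as we show in Section \ref{extremal}.

\begin{coro}\label{size}
Let $\mu\leq\nu\leq\Lambda\mu$ be nontrivial measures, $X\in\ZZ_n(\mu)$, $Y\in\ZZ_n(\nu)$, and $\tau=\tau(\Lambda)$. There is a real constant $c$ such that, for either sign and all $t>0$,
\begin{align}\label{tail}
\big|\{\theta\in[0,2\pi):\pm(\xi(\theta)-c)\geq t+\tfrac12\}\big|\leq8\,e^{-2\pi^2t/\tau}.
\end{align}
If the arcs between consecutive points of $X$ have length at least $\delta$, then every half-open arc $I$ satisfies
\begin{align}\label{arc}
\big|\#(Y\cap I)-\#(X\cap I)\big|\leq\frac{\tau}{\pi^2}\log\frac8\delta+3.
\end{align}
\end{coro}
\begin{proof}
Let $c$ and $\psi$ be as in the proof of (ii)$\Rightarrow$(iii), so that $\Ima\psi(0)=2\pi c$. The function $F=\exp\big(-i\pi(\psi-\tau/2-2\pi ic)/\tau\big)$ has positive real part, $|F(0)|=1$, and $|F|=e^{\pi\widetilde u/\tau}$ on $\T$. We follow the usual proof of Kolmogorov's inequality. Let $R=e^{2\pi^2t/\tau}>1$. The function
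$$
h(w)=\frac2\pi\arg\frac{R+iw}{R-iw}=\frac2\pi\arg\big(R^2-|w|^2+2iR\Rea w\big)
$$
is positive and harmonic for $\Rea w>0$. It is at least $1$ where $|w|\geq R$, and at most $(4/\pi)\arctan(1/R)$ where $|w|=1$. The mean value property of $h\circ F$ gives $|\{|F|\geq R\}|\leq8/R$. The same holds for $1/F$, and \eqref{tail} follows from (ii).

The function $\xi$ decreases only at points of $X$. Hence $\xi\geq\xi(\theta)-1$ on $(\theta,\theta+\delta)$ and $\xi\leq\xi(\theta)+1$ on $(\theta-\delta,\theta)$. By \eqref{tail},
$$
|\xi(\theta)-c|\leq\frac32+\frac{\tau}{2\pi^2}\log\frac8\delta
$$
for every $\theta$, and this gives \eqref{arc}.
\end{proof}

The same characterization holds in Markov's original setting.

\begin{coro}\label{line}
Let $X,Y\subset\mathbb R$ have $n$ points each and let $\Lambda>1$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $X$ and $Y$ are the zero sets of the $n$th orthogonal polynomials of measures $\mu$ and $\nu$ on $\mathbb R$, with infinite support and finite moments, such that $\mu\leq\nu\leq\Lambda\mu$.
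\item[(ii)] The images of $X$ and $Y$ under $z=(x-i)/(x+i)$ satisfy the conditions of Theorem \ref{main}.
\end{enumerate}
\end{coro}
\begin{proof}
For a measure $\rho$ on $\mathbb R$, let $\widehat\rho$ be the image of $(1+x^2)^{n-1}\rho$ on $\T$. The formula $q(x)=(x+i)^{n-1}p(z)$ defines a bijection of $\PP_{n-1}$, and $\|q\|_\rho=\|p\|_{\widehat\rho}$. If (i) holds, Gaussian quadrature and (A) show that the images of $X$ and $Y$ belong to $\ZZ_n(\widehat\mu)$ and $\ZZ_n(\widehat\nu)$. This gives (ii).

Conversely, assume (ii). The last assertion of Theorem \ref{main} and (A) provide, after returning to $\mathbb R$, measures $\sigma$ on $X$ and $\sigma'$ on $Y$ that satisfy \eqref{strict}. The Hankel matrices of order $n$ of $\sigma'-\sigma$ and $\Lambda\sigma-\sigma'$ are then positive definite. Their moments of orders $0,\dots,2n-1$ extend to positive definite sequences: take each further even moment large enough. By Hamburger's theorem these are the moments of measures $\alpha$ and $\beta$ with infinite support. Define $\mu$ and $\nu$ by the right-hand sides of \eqref{combine}. They agree with $\sigma$ and $\sigma'$ on $\PP_{2n-1}$, so their $n$th monic orthogonal polynomials are $P_X$ and $P_Y$.
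\end{proof}

\begin{obs}
The Cayley transform multiplies $y-x$ by $2i/((y+i)(x+i))$, so it changes $\M$ only by diagonal unitary factors. The norm can therefore be computed by applying \eqref{M} to the real points themselves. For instance, if $0<a<b$, the zeros $\{-b,-a\}$ can be carried to $\{a,b\}$ exactly when
$$
\Lambda>\left(\frac{\sqrt b+\sqrt a}{\sqrt b-\sqrt a}\right)^4 .
$$
\end{obs}

We now prescribe the multiplier. Fix $\theta_0$ and put $J=(\theta_0,\theta_0+2\pi)$. Consider the POPUC of degree $n$ of $\mu$ that vanishes at $e^{i\theta_0}$, and let
$$
\theta_{n,1}(\mu)<\dots<\theta_{n,n-1}(\mu)
$$
be the arguments in $J$ of its other zeros.

\begin{theorem}\label{defect}
Let $g$ be positive on $[\theta_0,\theta_0+2\pi)$ and continuous on $J$, and let $d\geq0$ be an integer. The following statements are equivalent.
\begin{enumerate}
\item[(a)] For every nontrivial $\mu$ with $\int g\dd\mu<\infty$ and every $n$,
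$$
\theta_{n,j+d}(g\mu)\geq\theta_{n,j}(\mu)\qquad(1\leq j\leq n-1-d).
$$
\item[(b)] Statement {\rm(a)} holds for $n=d+2$.
\item[(c)] For each $t\in J$ there are nonzero $R_1,R_2\in\PP_d$ such that
\begin{align}\label{cross}
(\theta-t)\big(g(\theta)|R_1(e^{i\theta})|^2-|R_2(e^{i\theta})|^2\big)\geq0\qquad(\theta\in J).
\end{align}
\end{enumerate}
If for each $t$ the polynomials can be chosen so that equality holds in \eqref{cross} at only finitely many points, then the inequalities in {\rm(a)} are strict.
\end{theorem}
\begin{proof}
For $t\in J$ put
$$
T(\theta)=\sin\frac{\theta-\theta_0}{2}\,\sin\frac{\theta-t}{2}.
$$
This trigonometric polynomial of degree one vanishes at $\theta_0$ and has the sign of $\theta-t$ on $J$. By (A), for each nontrivial $\mu$ there are $\lambda_k>0$ such that
\begin{align}\label{quad}
\int T|p|^2\dd\mu=\sum_{k=1}^{n-1}\lambda_k\,T(\theta_{n,k}(\mu))\,\big|p(e^{i\theta_{n,k}(\mu)})\big|^2\qquad(p\in\PP_{n-2}).
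\end{align}

(c)$\Rightarrow$(a). Put $\nu=g\mu$ and $t=\theta_{n,j}(\mu)$, and suppose that $\theta_{n,j+d}(\nu)\leq t$. Since $g$ is continuous, we may cancel common factors in \eqref{cross} and take $R_1,R_2$ coprime. Let $\mathcal U\subset\PP_{n-2}$ consist of the polynomials that vanish at $e^{i\theta_{n,k}(\nu)}$ for $k>j+d$. Let $\mathcal V\subset\PP_{n-2}$ consist of those that vanish at $e^{i\theta_{n,k}(\mu)}$ for $k<j$. Their dimensions are $j+d$ and $n-j$. The spaces $R_2\,\mathcal U$ and $R_1\mathcal V$ lie in $\PP_{n+d-2}$, which has dimension $n+d-1$, so they have a nonzero common element. By coprimality, there is a polynomial $h\neq0$ with $p=R_1h\in\mathcal U$ and $q=R_2h\in\mathcal V$. By \eqref{quad} and \eqref{cross},
$$
0\geq\int T|p|^2\dd\nu=\int Tg|R_1h|^2\dd\mu\geq\int T|R_2h|^2\dd\mu=\int T|q|^2\dd\mu\geq0 .
$$
Thus equality holds throughout. The polynomial $p$ cannot vanish at all the $n-1$ points $e^{i\theta_{n,k}(\nu)}$. So \eqref{quad} forces $\theta_{n,k}(\nu)=t$ for some $k\leq j+d$, and hence $\theta_{n,j+d}(\nu)=t$. This proves (a). Under the additional hypothesis, the middle inequality is strict because $\mu$ is nontrivial. The supposition $\theta_{n,j+d}(\nu)\leq t$ is then impossible.

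(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Fix $t$, and let $\mathcal T$ be the space of real trigonometric polynomials of degree at most $d$. We consider two convex cones in the dual of $\mathcal T\times\mathcal T$. The cone $\mathcal O$ consists of the functionals that are positive at every pair $(U,V)\neq(0,0)$ with $U,V\geq0$. It is open and nonempty. The cone $\mathcal K$ consists of the functionals
$$
(U,V)\mapsto\int T\,(V-gU)\dd\mu,
$$
where $\mu$ is a measure with compact support in $J$.

Suppose that the cones meet. Since $\mathcal O$ is open, they meet at a functional given by a nontrivial $\mu$. Then
$$
\int T|p|^2g\dd\mu<0<\int T|p|^2\dd\mu\qquad(p\in\PP_d\setminus\{0\}).
$$
Apply \eqref{quad} to $g\mu$ and to $\mu$, with $n=d+2$ and with $p$ vanishing at all but one of the $d+1$ nodes. We get $\theta_{n,d+1}(g\mu)<t<\theta_{n,1}(\mu)$, contrary to (b).

The cones are therefore disjoint. By the separation theorem, there is a pair $(U,V)\neq(0,0)$ at which all elements of $\mathcal O$ are nonnegative and all elements of $\mathcal K$ are nonpositive. Point evaluations of either component lie in the closure of $\mathcal O$, so $U,V\geq0$. Point masses $\mu$ give $T(gU-V)\geq0$ on $J$. Since $T$ changes sign, neither $U$ nor $V$ vanishes identically. The Fej\'er--Riesz theorem gives $U=|R_1|^2$ and $V=|R_2|^2$, and (c) follows.
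\end{proof}

\begin{obs}
For $d=0$, condition {\rm(c)} says that $g$ is nondecreasing. We recover the comparison form of the circular Markov theorem \cite{C22}, and we see that monotonicity is also necessary if the conclusion is to hold for all measures. For orthogonal polynomials of measures carried by an open interval $J\subset\mathbb R$, Theorem \ref{defect} holds with $1\leq j\leq n-d$ in {\rm(a)}, $n=d+1$ in {\rm(b)}, and $R_1,R_2$ evaluated on $J$ in {\rm(c)}. The proof is the same, with $T(x)=x-t$, Gaussian quadrature for $p\in\PP_{n-1}$ in place of \eqref{quad}, and $\mathcal T$ the space of real polynomials of degree at most $2d$.
\end{obs}

\section{Examples}\label{examples}

\subsection{Extremal configurations}\label{extremal}
Fix $\Lambda>1$ and an even degree $n=2m$. Define $r\in(0,1)$ by $(1+r)/(1-r)=e^{\pi^2n/\tau}$, and put
$$
\psi(z)=\frac\tau2+\frac{i\tau}{\pi}\log\frac{1+rz}{1-rz},\qquad\eta(\theta)=\frac{\Ima\psi(e^{i\theta})}{2\pi},\qquad\delta=\frac{4\pi^2}{\tau}\,e^{-\pi^2n/\tau}.
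$$
The oscillation of $\Rea\psi$ on $\T$ is less than $\tau$. The function $\eta$ is even, decreases strictly from $m$ to $-m$ on $[0,\pi]$, and satisfies
$$
|\eta'|\leq\frac{\tau}{2\pi^2}\,\frac{2r}{1-r^2}\leq\frac1\delta .
$$
Let $X$ consist of the $n$ points of the upper semicircle at which $\eta\in\mathbb Z+1/2$, and let $Y$ consist of their complex conjugates. Off $X\cup Y$, the integer nearest to $\eta$ is the displacement function $\xi$. By Theorem \ref{main}, $X$ and $Y$ are zero sets of POPUC of two analytic weights with $\omega_1<\omega_2<\Lambda\omega_1$. In particular, a factor arbitrarily close to $1$ can carry all the zeros from the upper to the lower semicircle.

The points of $X$ are at least $\delta$ apart, and the upper semicircle loses
$$
n=\frac{\tau}{\pi^2}\log\frac{4\pi^2}{\tau\delta}
$$
zeros. So \eqref{arc} is attained up to an additive constant depending only on $\Lambda$. Moreover, $\xi$ takes each of the values $m$ and $-m$ on an arc of length at least $\delta=(4\pi^2/\tau)e^{-2\pi^2m/\tau}$. So the rate in \eqref{tail} cannot be improved, whatever the choice of $c$.

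\subsection{Lipschitz and H\"older multipliers}
Suppose that $f=\log g$ is $2\pi$-periodic and Lipschitz with constant $C>0$. Let $k=\lceil\pi C/2\rceil$. We claim that, for every nontrivial measure $\mu$ and every $n$,
\begin{align}\label{lip}
\theta_{n,j-2k}(\mu)\leq\theta_{n,j}(g\mu)\leq\theta_{n,j+2k}(\mu),
\end{align}
whenever the indices are admissible.

Given $t$, rotate the circle so that the arc $(\theta_0,t)$ becomes $(-\beta,\beta)$, with $0<\beta<\pi$. Then
$$
|f(\beta)-f(-\beta)|\leq2C\min(\beta,\pi-\beta)\leq2k\sin\beta .
$$
Hence there are a real $c$ and a $\kappa\in[-1/2,1/2]$ such that
$$
h_1(\theta)=c+k\log\frac{1+\kappa\sin\theta}{1-\kappa\sin\theta}
$$
agrees with $f$ at $\pm\beta$. Since $|h_1'|\leq k$, we have $|f-h_1|\leq2k\,\big||\theta|-\beta\big|$ on $[-\pi,\pi]$. The even function
$$
h_2(\theta)=k\log\frac{(1+\cos\theta)(1-\cos\beta)}{(1-\cos\theta)(1+\cos\beta)}
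$$
vanishes at $\beta$, and $h_2'=-2k/\sin\theta\leq-2k$ on $(0,\pi)$. Thus $f\leq h_1+h_2$ for $|\theta|<\beta$, and $f\geq h_1+h_2$ for $\beta<|\theta|<\pi$. Since $e^{h_1+h_2}$ is a quotient of nonnegative trigonometric polynomials of degree at most $2k$, condition (c) of Theorem \ref{defect} holds with $d=2k$. The same is true of $1/g$, and \eqref{lip} follows.

H\"older continuity of order $\alpha<1$ is not enough. Suppose that $g(\theta)=1-\operatorname{sgn}(\theta-t)|\theta-t|^\alpha$ near some $t\in J$. If \eqref{cross} held, $|R_2/R_1|^2$ would be bounded immediately to the right of $t$, hence analytic at $t$. It would equal $1$ at $t$ and be at most $1-(\theta-t)^\alpha$ immediately to the right, which is impossible. For such a multiplier, statement (a) fails for every $d$.

\subsection{The Jacobi--Szeg\H{o} factor}
Take $\theta_0=0$ and $g(\theta)=e^{(\pi-\theta)s}$ with $s>0$. For $\mathrm d\mu=\sin^{2r}(\theta/2)\dd\theta$ with $r>-1/2$, the measure $g\mu$ is, up to a constant, the Jacobi--Szeg\H{o} measure studied in \cite{C22}. For any nontrivial $\mu$, the case $d=0$ of Theorem \ref{defect}, applied to $1/g$, shows that the zeros other than $1$ move strictly clockwise. We can now also bound how far they move.

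Assume only that $\mu(I)\geq c|I|^a$ for all arcs $I$, with constants $a,c>0$. This covers the measure above and many singular measures. Let $X\in\ZZ_n(\mu)$, and let $p\in\PP_{n-1}$ equal $1$ at one point of $X$ and vanish at the others. By (A), $\|p\|_\mu^2\leq\mu(\T)$. By Bernstein's inequality, $|p|\geq\|p\|_\infty/2$ on an arc of length $1/n$, so $\|p\|_\infty=O(n^{a/2})$. A second use of Bernstein's inequality shows that the points of $X$ are at least $c'n^{-1-a/2}$ apart. Apply Corollary \ref{size} to $\nu=e^{\pi s}g\mu$ with $\Lambda=e^{2\pi s}$. The number of zeros on any arc changes by at most
$$
\frac{2\pi s+\log16}{\pi^2}\Big(1+\frac a2\Big)\log n+O(1).
$$
The same bound holds for every positive Borel multiplier $g$ with $\sup g/\inf g\leq e^{2\pi s}$, monotone or not.

\end{document}
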